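# Optimal Decoherence Control in Open and Arbitrarily Driven Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum technologies need their resources to survive contact with an environment. A system–environment bound state halts dissipation, and periodic driving can produce Floquet bound states that do the same. How much protection a drive of given strength can provide has mostly been studied one waveform at a time. We solve this problem for one excitation shared by finitely many emitters and an arbitrary continuum, at any coupling within the rotating-wave model. Over all drives and quantum controllers that are eventually confined to a given window of Hamiltonians, the best long-time population equals an explicit optimum over pairs of *static* bound states. One ancilla qubit suffices to approach it. In particular, no drive creates a bound state unless the window already contains a static one. For power-law environmental correlations we also prove a sharp decay law below this threshold, uniform over all protocols. For Ohmic-family, spin-chain and square-lattice environments, the optimum is the bound-state residue $Z$ at an edge of the window, whereas the usual static scheme retains $Z^2$.

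**Keywords:** Decoherence control; Bound state; Floquet engineering; Optimal control

## 1. Introduction

Quantum computation, communication and metrology rely on coherence and entanglement, and dissipation destroys both. Dynamical decoupling [2] and frequency modulation [3] slow this loss. A structured environment can stop it [4,5]. As reviewed by Bai, Chen, Wu and An [1], an emitter keeps part of its excitation forever when the total system has a bound state. If the emitter has weight $Z$ in that state, the surviving population is $Z^2$.

Floquet engineering extends this mechanism to periodic driving. Floquet bound states (FBSs) have been used to protect spins [6], quantum batteries [7] and metrological precision [8]. There the waveform is fixed in advance and the FBS is located numerically. Other studies treat sinusoidal driving of the Friedrichs model [9] and periodically forced point interactions [10]. For a three-dimensional point interaction, a periodic strength that never becomes binding is known to trap nothing [11,12]. General waveforms are covered by dispersive estimates under smallness conditions [13,14]. At finite times one can optimize numerically [15] or compute upper bounds by convex relaxation [16,17]. To our knowledge, none of these works determines the best permanent protection in a general environment at finite coupling.

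We determine this optimum here. The bound-state mechanism becomes a necessary and sufficient criterion for all bounded protocols, periodic or not, and acquires a sharp quantitative form. Several tools are borrowed. Frequency-domain multipliers come from absolute stability theory [20], the passage from resolvent bounds to time averages from Ref. [21], and the localization argument of Sec. 2.4 from Refs. [22,23]. Slow loading and deformation of bound states are also known ideas [18,19].

Section 2 establishes the optimum and the decay law. Section 3 evaluates them for the environments of Ref. [1] and shows where periodic driving does have an advantage. Section 4 concludes.

## 2. Decoherence control in arbitrarily driven systems

Consider $d$ two-level systems or bosonic modes with lowering operators $\hat o_j$, coupled to a bosonic environment ($\hbar=1$):

$$\hat H(t)=\sum_{j,l}h_{jl}(t)\hat o_j^\dagger\hat o_l+\sum_{j,k}\big(g_{kj}\hat a_k^\dagger\hat o_j+\text{H.c.}\big)+\sum_k\omega_k\hat a_k^\dagger\hat a_k. \tag{1}$$

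On the single-excitation space $\mathbb C^d\oplus\mathcal H_E$ it acts as $H[h(t)]$, where

$$H[h]=\begin{pmatrix}h&G^\dagger\\ G&H_E\end{pmatrix}. \tag{2}$$

We take the continuum limit, assuming only that $G$ is bounded and that $H_E$ is self-adjoint without eigenvalues. The correlation function and spectral density are related by $f(t)=G^\dagger e^{-iH_Et}G=\int J(\omega)e^{-i\omega t}d\omega$. We write the normalized state as $\Psi=(u,b)$ and the system population as $P(t)=\|u(t)\|^2$. For $d=1$ and an initial vacuum, $u(t)$ determines the whole reduced dynamics [1].

The control is limited to a *window* $h_-\le h(t)\le h_+$, with $h_+-h_-$ positive definite. Equivalently,

$$h(t)=h_0+BW(t)B,\qquad h_0=\frac{h_++h_-}{2},\qquad B^2=\frac{h_+-h_-}{2}, \tag{3}$$

where $B>0$ and $W(t)$ is Hermitian with $\|W(t)\|\le1$. Its time dependence need only be measurable.

We also allow a quantum controller with Hilbert space $\mathcal K$ and its own Hamiltonian $H_C(t)$. It neither absorbs the excitation nor couples directly to the environment, and $W(t)$ then acts on $\mathbb C^d\otimes\mathcal K$. Passing to the interaction picture removes $H_C$ without changing $P$ or the window. Measurements on the controller and feedback are included by dilation. We call any such scheme a *protocol*. Classical drives correspond to $\mathcal K=\mathbb C$.

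A *static bound state* is a normalized eigenvector $\Phi=(x,y)$ of $H[h]$ for some constant Hermitian $h$, **inside or outside the window**. Since $H_E$ has no eigenvalues, $x\ne0$. We assign it a residue and a cost,

$$Z=\|x\|^2,\qquad c=\|B^{-1}(h-h_0)x\|^2-\|Bx\|^2. \tag{4}$$

We repeatedly use an elementary fact.

**(R)** If $p\neq0$ and $\langle p,p'\rangle$ is real, then some Hermitian operator of norm $\|p'\|/\|p\|$ maps $p$ to $p'$.

A multiple of the reflection exchanging the two unit vectors does this. By (R), $c\le0$ exactly when some $h$ in the window supports the same eigenvector at the same energy. Now define

$$\mathcal Z=\sup\big\{w_1Z_1+w_2Z_2:\ w_j\ge0,\ w_1+w_2=1,\ w_1c_1+w_2c_2\le0\big\}. \tag{5}$$

The supremum runs over pairs of static bound states, and $\mathcal Z=0$ if no pair is admissible. Thus $\mathcal Z>0$ if and only if some constant Hamiltonian in the window has a bound state.

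**Theorem 1.**

(i) *For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all protocols in the window, all initial states, all $t_0\ge0$ and all $T>0$,*

$$\int_{t_0}^{t_0+T}P(t)\,dt\le(\mathcal Z+\epsilon)T+C_\epsilon. \tag{6}$$

(ii) *If $\mathcal Z>0$, time-independent one-qubit controllers in the window have stationary states with $P$ arbitrarily close to $\mathcal Z$.*

(iii) *These states can be approached arbitrarily closely from any bare state, with the system excited and the environment in vacuum. The preparation is bounded and lasts a finite time. It may exceed $h_+$, but it always satisfies $h(t)\ge h_-$.*

Hence $\mathcal Z$ is the supremum of the long-time mean population over all protocols that eventually stay in the window. An FBS has a positive mean population, because otherwise it would be an eigenvector of the free environmental evolution over one period. So **an FBS requires a static bound state in the same window**. The next three subsections prove the theorem.

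### 2.1 Upper limit of the trapped population

The idea is to bound each frequency component of the motion by static data. For real $E$ and $\Phi=(x,y)$ in the domain of $H[h_0]$, write

$$(E-H[h_0])\Phi=(\xi,r),\qquad \xi=(E-h_0)x-G^\dagger y,\qquad r=(E-H_E)y-Gx. \tag{7}$$

A static bound state at its own energy has $r=0$ and $\xi=(h-h_0)x$.

*Step 1: compactness.* Let $\Phi_n$ be unit vectors and $E_n$ real numbers. Suppose that $\|x_n\|$ is bounded away from zero, $\xi_n$ is bounded, and $r_n\to0$. We claim that, along a subsequence,

$$\big(\|x_n\|^2,\ \|B^{-1}\xi_n\|^2-\|Bx_n\|^2\big)\to N\,(Z,c) \tag{8}$$

for some static bound state and some $0<N\le1$.

Equation (7) shows that $E_n$ is bounded. Pass to a subsequence with $E_n\to E$, $x_n\to x\neq0$ and $y_n\to y$ weakly. Since $G^\dagger$ has finite rank, $\xi_n\to\xi=(E-h_0)x-G^\dagger y$. The graph of $H_E$ is weakly closed, so $(E-H_E)y=Gx$. It follows that

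$$\langle x,\xi\rangle=\langle x,(E-h_0)x\rangle-\langle(E-H_E)y,y\rangle$$

is real. By (R), $\xi=(h-h_0)x$ for a Hermitian $h$. Thus $(x,y)$ is an eigenvector of $H[h]$, and Eq. (8) holds with $N=\|x\|^2+\|y\|^2\le1$.

*Step 2: a multiplier.* Put $m=\mathcal Z+\epsilon$. We claim that some $\lambda>0$ satisfies

$$Z-\lambda c\le m\quad\text{for every static bound state}. \tag{9}$$

States with $c\le0$ have $Z\le\mathcal Z$, so those with $c=0$ impose no condition. The others require

$$\lambda_-:=\sup_{c>0}\frac{Z-m}{c}\ \le\ \lambda\ \le\ \inf_{c<0}\frac{m-Z}{|c|}=:\lambda_+,$$

with the usual conventions for empty sets. For $c_1<0<c_2$, the weights $w_1\propto c_2$ and $w_2\propto|c_1|$ are admissible in Eq. (5). Therefore $c_2Z_1+|c_1|Z_2\le m(c_2+|c_1|)$, which gives $\lambda_-\le\lambda_+$. Also $\lambda_+\ge\epsilon/\|B\|^2>0$.

If $\lambda_-$ were $+\infty$, there would be states with $Z_n>m$ and $c_n\to0$. Step 1 would then give a state with $c=0$ and $Z\ge m$, which is impossible. A suitable $\lambda$ therefore exists.

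*Step 3: a bound at every frequency.* There is a constant $C$ such that, for all $E$ and $\Phi$,

$$\|x\|^2+\lambda\|Bx\|^2\le(m+\epsilon)\|\Phi\|^2+\lambda\|B^{-1}\xi\|^2+C\|r\|^2. \tag{10}$$

Otherwise, choose unit vectors violating Eq. (10) with $C=n$. They satisfy the assumptions of Step 1. The limit obeys $N(Z-\lambda c)\ge m+\epsilon$, contradicting Eq. (9). Summing over an orthonormal basis of $\mathcal K$ extends Eq. (10) to any controller with the same constants.

*Step 4: return to time.* Let $\chi(t)$ be a real Lipschitz function supported in $[t_0,t_0+T]$. The Schrödinger equation gives, in the weak sense,

$$(i\partial_t-H[h_0])\,\chi\Psi=\big(\chi BWBu+i\dot\chi u,\ i\dot\chi b\big).$$

The Fourier transform of $\chi\Psi$ therefore lies in the domain of $H[h_0]$ and satisfies Eq. (7), with $(\xi,r)$ the transform of the right-hand side. Integrate Eq. (10) over $E$ and use Plancherel's theorem. With $\|\cdot\|_2$ the $L^2$ norm in time,

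$$\|\chi u\|_2^2+\lambda\|\chi Bu\|_2^2\le(m+\epsilon)\|\chi\|_2^2+\lambda\big(\|\chi Bu\|_2+\|B^{-1}\|\,\|\dot\chi\|_2\big)^2+C\|\dot\chi\|_2^2 .$$

The terms $\lambda\|\chi Bu\|_2^2$ cancel. For $T\geq2$, take $\chi=1$ except for two linear ramps of unit length. Then $\|\dot\chi\|_2^2=2$ and $\|\chi Bu\|_2\le\|B\|\sqrt T$, so

$$\int_{t_0}^{t_0+T}P\,dt\le(\mathcal Z+2\epsilon)T+C'(1+\sqrt T).$$

For $T<2$ the integral is at most 2. Absorbing $\sqrt T$ and renaming $\epsilon$ proves (i).

### 2.2 Optimal controller

Equation (5) lets a bound state of negative cost pay for one of positive cost. A single qubit realizes this trade. Take an admissible pair $\Phi_j=(x_j,y_j)$, with Hamiltonians $h_j$, energies $E_j$ and weights $w_j$. Set

$$\Phi=\sum_j\sqrt{w_j}\,\Phi_j\otimes|j\rangle,\qquad H_C=-\sum_jE_j|j\rangle\langle j|.$$

Let $x$ be the system part of $\Phi$, and put $\xi=\sum_j\sqrt{w_j}\,(h_j-h_0)x_j\otimes|j\rangle$. Then $(H[h_0]+H_C)\Phi=-(\xi,0)$.

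The product $\langle Bx,B^{-1}\xi\rangle$ is real, and

$$\|B^{-1}\xi\|^2-\|Bx\|^2=w_1c_1+w_2c_2\le0 .$$

By (R), there is a Hermitian contraction $W$ with $BWBx=\xi$. Hence $\Phi$ is a zero-energy eigenvector of $H[h_0+BWB]+H_C$, with population $w_1Z_1+w_2Z_2$. This proves (ii).

### 2.3 Loading of bound states

Switching on a static Hamiltonian suddenly radiates part of the excitation. This loss can be avoided, even for bound states embedded in the continuum. Fix a static bound state $\Phi=(x,y)$ of energy $E$. A short strong pulse rotates any bare state arbitrarily close to $(x/\|x\|,0)$. Its generator can be chosen above $h_-$ by adding multiples of $2\pi$ to its eigenphases.

*An auxiliary ramp.* Suppose first that $G$ may be multiplied by a factor $\gamma(t)$. For $0<\sigma<1$ and $0\le t\le T$, define

$$b(t)=e^{-iEt}\Big[\frac{\sigma t}{T}\,y-\beta(t)\Big],\qquad \beta(t)=\frac\sigma T\int_0^te^{-i(H_E-E)\tau}y\,d\tau. \tag{11}$$

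Using $(E-H_E)y=Gx$, one checks that $i\dot b=H_Eb+(\sigma t/T)e^{-iEt}Gx$. Let $\mu_y$ be the spectral measure of $y$. It has no atoms, so

$$\sup_{t\le T}\|\beta(t)\|^2\le\int\min\Big\{1,\frac4{T^2(\omega-E)^2}\Big\}\,d\mu_y(\omega)\to0\qquad(T\to\infty).$$

Now put

$$\rho=\sqrt{1-\|b\|^2},\qquad u=\rho\,e^{-iEt}\frac{x}{\|x\|},\qquad \gamma=\frac{\sigma t\|x\|}{T\rho}.$$

For large $T$ we have $\rho^2\ge\sigma^2\|x\|^2+1-\sigma^2-o(1)$, so $0\le\gamma<1$. By construction, $i\dot b=H_Eb+\gamma Gu$.

Let $z=i\dot u-\gamma G^\dagger b$. Then $\mathrm{Im}\langle u,z\rangle=\frac12\frac{d}{dt}(\|u\|^2+\|b\|^2)=0$. Consequently, the continuous Hermitian matrix

$$h(t)=\frac{zu^\dagger+uz^\dagger}{\rho^2}-\frac{\langle u,z\rangle\,uu^\dagger}{\rho^4}$$

satisfies $hu=z$. Thus $(u,b)$ solves the auxiliary Schrödinger equation exactly. Its final value approaches $e^{-iET}\Phi$ when we take $T$ large and $\sigma$ close to 1.

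*Replacing the ramp by frequency modulation.* Keep $G$ fixed and apply $h(t)+\dot\theta_n(t)$. In the frame rotating with $\theta_n$, the coupling becomes $e^{-i\theta_n}G$.

Choose $\Lambda\geq0$ with $h(t)+\Lambda\ge h_-$ on $[0,T]$, and divide this interval into $n$ equal cells. Let $\gamma_l$ be the value of $\gamma$ at the start of cell $l$. Starting from $\theta_n(0)=0$, set $\dot\theta_n=\Lambda$ for a fraction $\gamma_l$ of the cell. For the remainder, use the constant slope that makes the total increment $2\pi$. For large $n$ this slope exceeds $\Lambda$, and the cell average of $e^{-i\theta_n}$ is $\gamma_l+O(1/n)$.

Let $A_n(t)$ and $A(t)$ be the physical and auxiliary generators in the interaction picture of $H_E$, and let $U_n$ and $U$ be their propagators. The generators are uniformly bounded. Since $G$ has finite rank, $e^{iH_Et}G$ is norm continuous, and therefore $K_n(t)=\int_0^t(A_n-A)\,d\tau\to0$ uniformly in norm. Integrating

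$$U_n^\dagger(T)U(T)-1=i\int_0^TU_n^\dagger(A_n-A)U\,dt$$

by parts gives $\|U_n(T)-U(T)\|\le C\sup_t\|K_n(t)\|\to0$. The two frames coincide at $T$, because $\theta_n(T)=2\pi n$.

A classical drive therefore loads any static bound state. For the state of Sec. 2.2, prepare the qubit in $\sum_j\sqrt{w_j}e^{iE_jT}|j\rangle$ and load $\Phi_j$ conditionally on $|j\rangle$. Unitarity keeps the preparation error constant afterwards. This proves (iii).

### 2.4 Dissipation below the threshold

When $\mathcal Z=0$, Theorem 1 gives decay on average. Power-law correlations allow a pointwise statement. With the environment initially in vacuum,

$$i\dot u(t)=h(t)u(t)-i\int_0^tf(t-\tau)u(\tau)\,d\tau. \tag{12}$$

For integrable $f$, define the continuous matrix function

$$D(E)=E+i\int_0^\infty e^{iEt}f(t)\,dt,\qquad D(E)-D(E)^\dagger=2\pi iJ(E). \tag{13}$$

The static eigenvalue equation is $D(E)x=hx$.

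**Theorem 2.** *Suppose that $\|f(t)\|\le C_f(1+|t|)^{-\alpha}$ with $\alpha>1$. Suppose also that $\det[D(E)-h]\ne0$ for all real $E$ and all constant $h$ in the window. Then there is a constant $C$ such that every protocol in the window, started with the environment in vacuum, obeys*

$$\|u(t)\|\le C(1+t)^{-\alpha}. \tag{14}$$

The determinant condition excludes static bound states and non-normalizable real-energy solutions, such as band-edge resonances. No smallness or slowness of the drive is assumed.

*Step 1: an a priori estimate.* There are $\mu,\nu>0$ such that, for all $E$ and $x$,

$$\|B^{-1}(D(E)-h_0)x\|^2-\|Bx\|^2+\mu\langle x,J(E)x\rangle\ge\nu\|x\|^2. \tag{15}$$

If not, take violating unit vectors for $\mu=n$ and $\nu=1/n$. Their energies stay bounded, because $D(E)-E$ is bounded. A limit point has $J(E)x=0$ and $\|B^{-1}(D(E)-h_0)x\|\le\|Bx\|$. Then $\langle x,D(E)x\rangle$ is real, and (R) gives $D(E)x=hx$ for some $h$ in the window. This contradicts the hypothesis. As before, Eq. (15) extends to $\mathbb C^d\otimes\mathcal K$.

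Extend $h(t)$ by $h_0$ for $t<0$. For $v\in H^1(\mathbb R)$, define

$$Lv=i\dot v-h(t)v+i\int_{-\infty}^tf(t-\tau)v(\tau)\,d\tau .$$

If $F=Lv$, then $[D(i\partial_t)-h_0]v=BWBv+F$. Since $h(t)$ is Hermitian, we also have $\pi\langle v,J(i\partial_t)v\rangle=\mathrm{Im}\langle v,F\rangle$. Integrating Eq. (15) over frequencies yields

$$\nu\|v\|_2^2\le\big(\|Bv\|_2+\|B^{-1}F\|_2\big)^2-\|Bv\|_2^2+\frac\mu\pi\|v\|_2\|F\|_2 .$$

Hence, with $C_0$ independent of the protocol,

$$\|v\|_2\le C_0\|Lv\|_2 . \tag{16}$$

*Step 2: localization in time.* Extend $u$ by zero for $t<0$. For $R\geq1$, let $I_j=[jR,(j+1)R]$ and $a_j=\|u\|_{L^2(I_j)}\le\sqrt R$. Let $\chi_j$ equal 1 on $I_j$ and fall linearly to zero across the two adjacent intervals. For $j\ge1$, Eq. (12) gives

$$L(\chi_ju)=i\dot\chi_ju+i\int_{-\infty}^tf(t-\tau)\big[\chi_j(\tau)-\chi_j(t)\big]u(\tau)\,d\tau .$$

The first term has norm at most $(a_{j-1}+a_{j+1})/R$. In the second term, split $u$ over the intervals $I_k$.

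- For $|j-k|\le2$, Young's inequality bounds the contribution by $a_k\int_0^\infty\|f(t)\|\min(1,t/R)\,dt$.
- For $|j-k|\ge3$, the kernel is supported where $t\in\operatorname{supp}\chi_j$ and $|t-\tau|\ge|j-k|R/3$. The contribution is at most $CR^{1-\alpha}|j-k|^{-\alpha}a_k$.

All these coefficients vanish as $R\to\infty$. Equation (16) therefore gives

$$a_j\le\varepsilon_R\sum_{k\ge0}(1+|j-k|)^{-\alpha}a_k\quad(j\ge1),\qquad\varepsilon_R\to0. \tag{17}$$

*Step 3: iteration.* Since $\alpha>1$, there is a constant $S$ with

$$\sum_{k\ge0}(1+|j-k|)^{-\alpha}\le S,\qquad\sum_{k\ge0}(1+|j-k|)^{-\alpha}(1+k)^{-\alpha}\le S(1+j)^{-\alpha}.$$

Fix $R$ so that $\varepsilon_RS\le1/2$. Induction on $n$, using $a_0\le\sqrt R$ at each step, gives $a_j\le\sqrt R\,[(1+j)^{-\alpha}+2^{-n}]$. Thus $a_j\le\sqrt R(1+j)^{-\alpha}$.

Equation (12) and the same convolution bound give $\|\dot u\|_{L^2(I_j)}\le C(1+j)^{-\alpha}$. Finally,

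$$\sup_{I_j}\|u\|\le R^{-1/2}a_j+R^{1/2}\|\dot u\|_{L^2(I_j)},$$

which proves Eq. (14).

Below the threshold, a drive may lengthen the transient, but it cannot make the decay slower than $t^{-\alpha}$.

## 3. Floquet control in structured environments

We now evaluate the optimum. Consider one emitter with frequency window $\omega_\pm=\omega_0\pm\delta$. It has a static bound state at energy $E$, for the frequency $\omega=D(E)$, precisely when the second integral below is finite:

$$D(E)=E+\int\frac{J(\omega')\,d\omega'}{\omega'-E},\qquad \frac1Z=D'(E)=1+\int\frac{J(\omega')\,d\omega'}{(\omega'-E)^2}.$$

Its cost is $c=Z[(\omega-\omega_0)^2-\delta^2]/\delta$. In terms of probabilities $p_j\propto w_jZ_j$, Eq. (5) becomes

$$\frac1{\mathcal Z}=\inf\Big\{\sum_{j=1}^2p_jD'(E_j):\ \sum_{j=1}^2p_j\,[D(E_j)-\omega_0]^2\le\delta^2\Big\}. \tag{18}$$

Below or above the whole environmental spectrum, the Cauchy–Schwarz inequality gives $(D'')^2\le D'D'''$. Hence

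$$\frac{d}{d\omega}\frac1Z=\frac{D''}{D'},\qquad\frac{d^2}{d\omega^2}\frac1Z=\frac{D'D'''-(D'')^2}{(D')^3}\ge0. \tag{19}$$

So $1/Z$ is convex in $\omega$ on each outer branch. It increases on the lower branch and decreases on the upper one. These properties extend by continuity to a band edge that carries a bound state.

### 3.1 Ohmic-family environment

The standard example in Ref. [1] is $J(\omega)=\eta\omega^s\omega_c^{1-s}e^{-\omega/\omega_c}$ for $\omega>0$. All its bound states have $E\le0$. Let $Z(\omega)$ be the residue at frequency $\omega$, set to zero when no bound state exists.

The constraint in Eq. (18) implies $\sum_jp_jD(E_j)\ge\omega_-$. If $\omega_-$ has no bound state, neither does any larger frequency, and the constraint cannot be met. Otherwise, Jensen's inequality and Eq. (19) give $\sum_jp_jD'(E_j)\ge1/Z(\omega_-)$, with equality for the bound state at $\omega_-$. In both cases $\mathcal Z=Z(\omega_-)$, independently of $\omega_+$.

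The loading of Sec. 2.3 never goes below $\omega_-$. For an initially excited emitter we therefore obtain

$$\sup_{\substack{\omega(\cdot)\ \text{bounded}\\ \omega(t)\ge\omega_-}}\ \limsup_{T\to\infty}\frac1T\int_0^T|u(t)|^2dt=Z(\omega_-). \tag{20}$$

A constant frequency retains at most $Z(\omega_-)^2$. Driving thus gains the factor $1/Z$, and no quantum controller gains more. For the Bell state studied in Ref. [1], the concurrence is $|u|^4$, so its preserved value rises from $Z^4$ to arbitrarily near $Z^2$.

For this environment, $f(t)=\eta\omega_c^2\Gamma(s+1)(1+i\omega_ct)^{-s-1}$. The function $D(E)$ is non-real for $E>0$, and for $E\le0$ it is at most $\omega_*=\eta\omega_c\Gamma(s)$. Theorem 2 gives

$$\omega_->\omega_*\quad\Longrightarrow\quad|u(t)|\le C(1+t)^{-1-s} \tag{21}$$

for every protocol in the window.

The exponent is optimal. At a constant frequency $\omega>\omega_*$, the amplitude is the Fourier transform of $J(E)/|D(E)-\omega|^2$. This function vanishes for $E<0$ and is asymptotic to a positive multiple of $E^s$ as $E\downarrow0$. Decay with an exponent larger than $1+s$ would give it Hölder regularity of order larger than $s$, which is impossible.

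### 3.2 Spin chain and quantum battery

The periodically driven examples in Ref. [1] use a single band that is symmetric about its centre. We take the lattices to be infinite and measure energies from that centre. Then $J$ is even, $D$ is odd outside the band, and no bound state lies inside it.

Let $Z_+(a)$ be the residue of the upper bound state at detuning $a$, set to zero if there is none. With $a=|\omega_0|+\delta$, the constraint in Eq. (18) gives

$$\sum_jp_jD(|E_j|)\le\sum_jp_j|D(E_j)|\le a .$$

The argument of Sec. 3.1, applied to the upper branch, now yields

$$\mathcal Z=Z_+(|\omega_0|+\delta). \tag{22}$$

Consider a spin coupled with strength $g$ to the end of an XX chain with hopping $q$. Here $J(\omega)=g^2\sqrt{4q^2-\omega^2}/(2\pi q^2)$. Writing $E=q(\zeta+\zeta^{-1})$ with $0<\zeta<1$, we have $D(E)=E-g^2\zeta/q$.

For the choice $g=q$ used in Ref. [1], this gives $D=q/\zeta$ and $Z=1-\zeta^2$. The optimum over all detunings of magnitude at most $a$ is therefore

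$$\mathcal Z=\max\Big\{0,\ 1-\frac{q^2}{a^2}\Big\}. \tag{23}$$

For $a<q$, Theorem 2 applies with $\alpha=3/2$, and $P(t)\le C(1+t)^{-3}$ for every waveform and period.

Equation (22) also holds for several emitters with identical independent environments and the window $\omega_0\pm\delta$. Their bound states satisfy $hx=D(E)x$ with scalar $D$, so the pairs $(Z,c)$ are unchanged.

Consider in particular the resonant battery and charger of Ref. [7], each coupled to its own square lattice. If their mutual coupling never exceeds $\kappa$, their total long-time mean population is at most $Z_+(|\omega_0|+\kappa)$. This holds for every charging schedule, and an eigenstate at constant coupling $\kappa$ attains it.

### 3.3 Local control

Experiments often tune only a few matrix elements of $h$, so the allowed Hamiltonians form a compact set $K$ that is not a window. For single-band environments this does not alter the threshold.

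Assume the bound on $f$ in Theorem 2. Suppose that $J(E)$ is positive definite on $(E_-,E_+)$ and zero outside, with $E_-$ finite. Inside the band, $D(E)-h$ is invertible because its imaginary part is positive definite. Outside, $D$ is Hermitian and increasing, and it tends to $\pm\infty$ as $E\to\pm\infty$.

If $h-D(E_-)$ or $D(E_+)-h$ has a negative eigenvalue for some $h\in K$, continuity shows that this $h$ has a static bound state. Suppose instead that

$$D(E_-)<h<D(E_+)\qquad\text{for all }h\in K, \tag{24}$$

omitting the upper condition when $E_+=\infty$. By compactness, $K$ lies in a window that also satisfies Eq. (24). Theorem 2 then gives decay for every drive with values in $K$. Apart from the borderline case, the static and driven thresholds agree for any control geometry.

### 3.4 Advantage of periodic driving

Two exact examples show that the structural assumptions above are needed.

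*A larger population.* Let $J$ be even and continuous, and positive exactly on $E_a<|\omega|<E_b$, with $E_a>0$. Take the window $[-\delta,\delta]$, and assume $\delta<D(E_b)$. All static bound states in the window then lie in the central gap. There $D'$ is even and convex, so their residues are at most $1/D'(0)$.

Apply $\omega(t)=\delta\cos\Omega t$, with $\Omega>E_b$ so large that $D'(\Omega)<D'(0)$. The ansatz

$$\Psi(t)=\sum_nu_ne^{-in\Omega t}\big(1,\ (n\Omega-H_E)^{-1}G\big)$$

solves the Schrödinger equation when $D(n\Omega)u_n=\frac\delta2(u_{n-1}+u_{n+1})$.

Set $u_0=1$. Since $D(n\Omega)>\delta$ for $n\ge1$, a Neumann series gives a nonzero square-summable solution of the equations with $n\ge1$. Since $D$ is odd, $u_{-n}=(-1)^nu_n$ solves the remaining ones. This FBS has mean population

$$\frac{\sum_n|u_n|^2}{\sum_n|u_n|^2D'(n\Omega)}>\frac1{D'(0)} .$$

It exceeds the residue of every static bound state in the window. Thus the second state in Eq. (5) cannot be dropped.

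*A lower threshold.* Take two emitters with independent Ohmic-family environments, the second shifted upward by $\Delta$. Allow only

$$h=\begin{pmatrix}\omega_0&\kappa\\ \kappa^*&\omega_0+\Delta\end{pmatrix},\qquad|\kappa|\le\kappa_0,$$

where $0<\omega_0-\omega_*<\kappa_0$ and $(\omega_0-\omega_*)\Delta>\kappa_0^2$.

No constant $\kappa$ gives a bound state. For $\kappa=0$ this follows from $\omega_0>\omega_*$. For $\kappa\ne0$ and $E>0$, a bound state would need $x_1=0$ and hence $x_2=0$. For $E\le0$ we have $h-D(E)\ge h-\omega_*>0$.

Now choose $\kappa(t)=\kappa_0e^{i\Delta t}$. In the frame that removes the shift $\Delta$, the environments are identical and $h=\omega_0+\kappa_0\sigma_x$. Its eigenvalue $\omega_0-\kappa_0$ lies below $\omega_*$, so an FBS exists.

Periodic driving can therefore lower the threshold, but only when the control set is not a window and the single-band hypotheses of Sec. 3.3 fail.

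## 4. Conclusion and outlook

We have found the exact limit of permanent protection against dissipation by bounded control. Equation (5) expresses it through static bound states, for any continuum and any coupling strength. Within a window, driving cannot move the threshold for forming a bound state. Below the threshold, Theorem 2 gives a uniform decay law. For the Ohmic-family and symmetric single-band environments of Ref. [1], control raises the population retained by a bound state from $Z^2$ to $Z$, and no protocol exceeds the value at the best edge of the window.

The results assume rotating-wave coupling, one excitation, and a control that acts only on the system. Three questions remain open. First, our preparation uses large frequency excursions and is not optimized in time, and we have not found the optimum from a bare state when the upper limit $h_+$ applies from the start. Second, we have not decided whether classical drives alone reach $\mathcal Z$ in multiband environments. Third, several excitations of two-level emitters sharing an environment, as well as counter-rotating terms, fall outside the compactness argument of Sec. 2.1.

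## References

[1] S.-Y. Bai, C. Chen, H. Wu and J.-H. An, Quantum control in open and periodically driven systems, arXiv:2101.04267.

[2] L. Viola and S. Lloyd, Phys. Rev. A **58**, 2733 (1998).

[3] A. G. Kofman and G. Kurizki, Phys. Rev. Lett. **87**, 270405 (2001).

[4] S. John and J. Wang, Phys. Rev. Lett. **64**, 2418 (1990).

[5] Q.-J. Tong, J.-H. An, H.-G. Luo and C. H. Oh, Phys. Rev. A **81**, 052330 (2010).

[6] C. Chen, J.-H. An, H.-G. Luo, C. P. Sun and C. H. Oh, Phys. Rev. A **91**, 052122 (2015).

[7] S.-Y. Bai and J.-H. An, Phys. Rev. A **102**, 060201(R) (2020).

[8] S.-Y. Bai and J.-H. An, Phys. Rev. Lett. **131**, 050801 (2023).

[9] T. Mori, arXiv:1412.6738.

[10] O. Costin, R. D. Costin, J. L. Lebowitz and A. Rokhlenko, Commun. Math. Phys. **221**, 1 (2001).

[11] D. R. Yafaev, Ann. Inst. H. Poincaré Phys. Théor. **40**, 343 (1984).

[12] M. Correggi, G. Dell'Antonio, R. Figari and A. Mantile, Commun. Math. Phys. **257**, 169 (2005).

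[13] T. Kato, Math. Ann. **162**, 258 (1966).

[14] I. Rodnianski and W. Schlag, Invent. Math. **155**, 451 (2004).

[15] Q. Ansel, J. Fischer, D. Sugny and B. Bellomo, arXiv:2203.15553.

[16] H. Zhang, Z. Kuang, S. Puri and O. D. Miller, Phys. Rev. Lett. **127**, 110506 (2021).

[17] Y. Naceur and L. Balada Gaggioli, arXiv:2606.24645.

[18] C. Castillo-Moreno, K. R. Amin, I. Strandberg, M. Kervinen, A. Osman and S. Gasparinetti, arXiv:2404.05547.

[19] Y. Chang, arXiv:2606.17685.

[20] A. Megretski and A. Rantzer, IEEE Trans. Autom. Control **42**, 819 (1997).

[21] N. Burq and M. Zworski, J. Amer. Math. Soc. **17**, 443 (2004).

[22] S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461 (1990).

[23] J. Sjöstrand, Wiener type algebras of pseudodifferential operators, Séminaire Équations aux Dérivées Partielles, École Polytechnique (1994–1995).
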